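\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\MS}{\overline{\rm MS}}
\newcommand{\Ds}{D\!\!\!\!/\,}
\begin{document}

\title{THREE RESULTS ON QUARK MASSES\\ FROM THE DIRAC SPECTRUM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lattice quark masses can be renormalized by counting large eigenvalues
$\lambda$ of the Dirac operator.
The scheme is gauge invariant and needs no extrapolation in a valence mass.
Its conversion to $\MS$ is derived through order $\alpha_s^4$, with a
residual scale dependence of $\pm0.14\%$ near 3~GeV.
Every multigluon vertex of the eigenvalue density is proved to vanish unless
the gluons' momenta add up in length to at least $4\lambda$.
Consequently the bubble-chain series has no infrared renormalons.
The gluon condensate shifts the mass by about one part in $10^6$.
The dependence on a charmed sea quark is found exactly at order $\alpha_s^2$.
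No simulation, and hence no new value of a mass, is reported.

\medskip\noindent
On renormalise les masses des quarks sur r\'eseau en comptant les grandes
valeurs propres de l'op\'erateur de Dirac.
La conversion au sch\'ema $\MS$ est obtenue jusqu'\`a l'ordre $\alpha_s^4$,
et l'on d\'emontre que les gluons mous, \`a eux seuls, n'y contribuent pas.
\end{abstract}

\section{Introduction}

In the Standard Model a quark's mass is its Yukawa coupling times the vacuum
expectation value of the Higgs field.
Any theory of flavor must explain these couplings, and Higgs decays can test
some of them.
Both purposes call for the masses in the $\MS$ scheme.
Lattice QCD supplies them in two steps,
\begin{equation}
\bar m(\mu)=Z_m(\mu)\,m_0 .
\label{Z}
\end{equation}
The bare mass $m_0$ is tuned to reproduce a hadron mass, and $Z_m$ is fixed
at short distances.

In 1998 Kronfeld~\cite{Kro98} reported the quenched values
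$\bar m_l(2~{\rm GeV})=3.6(6)$~MeV, $\bar m_s(2~{\rm GeV})=95(16)$~MeV and
$\bar m_c(m_c)=1.33(8)$~GeV.
There $Z_m$ was known to one loop, which was the largest uncertainty for charm
and the second largest for the others.
Calculations with sea quarks now give, for example,
$\bar m_s(2~{\rm GeV})=92.47(69)$~MeV~\cite{Baz18} and
$\bar m_c(3~{\rm GeV})=984.1(5.1)$~MeV~\cite{HPQCD}.
The overall normalization remains a weak point.
A recent calculation~\cite{ETM26} finds $m_s/m_l$ to $0.12\%$, but $Z_m$ only
to about $1\%$ and the masses to about $2\%$.

Existing methods offer either high perturbative order or protection from long
distances.
The RI/SMOM conversion is known to three loops~\cite{SMOM}, and condensates
must be fitted away~\cite{HPQCD}.
The RI$'$/MOM~\cite{Gra22} and position-space~\cite{Xsp} conversions are known
to four loops, but the first has a Goldstone pole and the second feels the
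gluon condensate at lowest order.
Methods based on heavy quarks~\cite{Baz18,Cha14} or the gradient
flow~\cite{Har26} have power corrections of their own.
Finite-volume schemes~\cite{SF} exclude soft gluons, but their one-loop mass
conversion requires a long nonperturbative evolution.

This paper gives a scheme with both virtues.
There are three results: the four-loop conversion~(\ref{main}), a theorem that
soft gluons decouple, and the sea-mass correction~(\ref{sea}).
I know of no other infinite-volume mass renormalization with the second
property.

The tool is the spectrum of the Dirac operator.
Giusti and L\"uscher~\cite{Giu09} established how it renormalizes.
Its slope has been used to study the running of the mass~\cite{slope}, and
Nakayama, Fukaya and Hashimoto~\cite{Nak18} used the slope to determine
$\alpha_s$, taking $Z_m$ from elsewhere.
Here the absolute density determines $Z_m$.
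Kneur and Neveu~\cite{Kne20} obtained the five-loop perturbative density and
suggested its use in lattice matching.
The multiloop inputs below are all taken from the literature.

The chief limitation is that no lattice data are analyzed.
What is improved is the theory of the second step in~(\ref{Z}).
I do not obtain smaller errors on the masses themselves, and I do not treat
the decay constants that were also reported in Ref.~\cite{Kro98}.
The derivations are perturbative, power corrections are classified with the
operator product expansion, and the truncation error is an estimate.

\section{Results}

\subsection{Light and Strange Quarks' Masses}
\label{light}

Let $\lambda_j^2$ be the eigenvalues of $D^\dagger D$, where $D$ is the
massless Dirac operator, and let
\begin{equation}
\rho(\lambda)=\frac1{2V}\Big\langle\sum_j\delta(\lambda-\lambda_j)\Big\rangle,
\qquad\lambda>0,
\end{equation}
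in a large volume $V$.
For free quarks $\rho=3\lambda^3/4\pi^2$.
Given a scale $Q$ with $\Lambda_{\rm QCD}\ll Q\ll1/a$, define a bare
eigenvalue $\lambda_0$ and a renormalized mass $m_\rho$ by
\begin{equation}
\lambda_0\,\rho(\lambda_0)=\frac{3Q^4}{4\pi^2},\qquad
m_\rho(Q)=\frac{Q}{\lambda_0}\,m_0 .
\label{def}
\end{equation}
Eigenvalues renormalize with the same factor as the mass, and the number of
modes in an interval needs no further renormalization~\cite{Giu09}.
Thus $\lambda\rho$ and $m_0/\lambda_0$ are invariant, and $m_\rho$ has a
continuum limit.
(For staggered quarks, divide $\rho$ by the four tastes.
For Wilson quarks, $m_0$ is the twisted mass or $Z_Am_{\rm PCAC}$.)

Write $a_s=\alpha_s/\pi$ for the $\MS$ coupling with $n$ massless sea quarks.
The first result is
\begin{equation}
\boxed{\;\bar m(Q)=m_\rho(Q)\,e^{c},\qquad
c=\sum_{k=1}^4c_k\,a_s^k(Q)+O(a_s^5),\;}
\label{main}
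\end{equation}
with
\begin{equation}
\begin{aligned}
c_1&=-\tfrac56, & c_3&=28.595+1.0069\,n-0.0357\,n^2,\\
c_2&=3.3766+0.0383\,n,\quad &
c_4&=53.55-14.340\,n+0.1927\,n^2-0.01075\,n^3 .
\end{aligned}
\label{ck}
\end{equation}
The quenched theory is the case $n=0$.

To derive it, introduce a valence quark of $\MS$ mass $m$.
Up to a polynomial in $m^2$, its condensate is
\begin{equation}
m\langle\bar qq\rangle
=-2m^2\int_0^\infty\frac{\rho(\lambda)\,d\lambda}{\lambda^2+m^2}
=\frac{3m^4}{4\pi^2}\,\sigma(a_s,L),\qquad L=\ln\frac{m^2}{\mu^2},
\end{equation}
where $\sigma=1-L+O(a_s)$.
The imaginary part at $m^2=-\lambda^2+i0$ gives
\begin{equation}
\lambda\rho(\lambda)=\frac{3\lambda^4}{4\pi^2}\,r(a_s,l),\qquad
r=-\frac1\pi\,{\rm Im}\,\sigma(a_s,l+i\pi),\qquad
l=\ln\frac{\lambda^2}{\mu^2}.
\label{disc}
\end{equation}
Only the valence mass is continued, because the gauge-field ensemble does not
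depend on $\lambda$.
In published formulae one must therefore set the number $n_h$ of sea quarks of
mass $m$ to zero.

The renormalization group equations are
\begin{equation}
\frac{da_s}{d\ln\mu^2}=-\beta,\qquad
\frac{d\ln m}{d\ln\mu^2}=-\gamma,\qquad
\frac{d(m^4\sigma)}{d\ln\mu^2}=m^4\eta ,
\label{RG}
\end{equation}
with $\beta=\sum\beta_ka_s^{k+2}$, $\gamma=\sum\gamma_ka_s^{k+1}$ and
$\eta=\sum\eta_ka_s^k$.
The coefficients needed are~\cite{RG5}
\begin{align*}
\beta_0&=\tfrac{11}4-\tfrac16n,\qquad
\beta_1=\tfrac{51}8-\tfrac{19}{24}n,\qquad
\beta_2=22.32031-4.368924\,n+0.094039\,n^2,\\
\gamma_0&=1,\qquad\gamma_1=\tfrac{101}{24}-\tfrac5{36}n,\qquad
\gamma_2=19.515625-2.284121\,n-0.027006\,n^2,\\
\gamma_3&=98.94341-19.10746\,n+0.276163\,n^2+0.0057932\,n^3 .
\end{align*}
With $\sigma(a_s,0)=\sum\sigma_ka_s^k$, Refs.~\cite{Kne20,Bai18,Mai26} give,
for $n_h=0$,
\begin{align*}
\sigma_0&=1,\qquad\sigma_1=\tfrac{10}3,\qquad
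\sigma_2=32.91312-2.318495\,n,\\
\sigma_3&=358.5974-35.65136\,n+0.264581\,n^2,\\
\eta_0&=1,\qquad\eta_1=\tfrac43,\qquad\eta_2=5.545851-\tfrac5{12}n,\\
\eta_3&=33.66252-4.965072\,n+0.033242\,n^2,\\
\eta_4&=242.0206-43.31924\,n+1.06309\,n^2+0.0000376\,n^3 .
\end{align*}

Since $dL/d\ln\mu^2=-(1+2\gamma)$, the last equation in~(\ref{RG}) reads
\begin{equation}
\partial_L\sigma=\Theta\sigma-\frac{\eta}{1+2\gamma},\qquad
\Theta=-\frac1{1+2\gamma}\Big(4\gamma+\beta\frac{\partial}{\partial a_s}\Big).
\end{equation}
The operator $\Theta$ raises the order in $a_s$ by one.
The inputs above therefore fix $s(a_s)=-\partial_L\sigma|_{L=0}$ through
$a_s^4$.
Each further $L$ derivative acts as $\Theta$, so Taylor's formula
in~(\ref{disc}) yields
\begin{equation}
r(a_s,l)=e^{l\Theta}\,\frac{\sin\pi\Theta}{\pi\Theta}\,s
=e^{l\Theta}\Big(1-\frac{\pi^2}6\Theta^2+\frac{\pi^4}{120}\Theta^4-\cdots\Big)s .
\label{sinc}
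\end{equation}
Explicitly,
\begin{align}
r(a_s,0)={}&1+\tfrac{10}3a_s-(14.6174+0.15338\,n)\,a_s^2\nonumber\\
&-(178.438+2.3801\,n-0.142826\,n^2)\,a_s^3\nonumber\\
&-(38.33-60.500\,n+0.5589\,n^2-0.042988\,n^3)\,a_s^4 .
\label{r}
\end{align}
This agrees with the logarithmic coefficients of Ref.~\cite{Kne20} at $n_h=0$.

Now set $\mu=Q$.
By~(\ref{def}), the renormalized value of $\lambda_0$ is
$\lambda_0\bar m/m_0=Qe^c$.
The condition on the density becomes
\begin{equation}
4c+\ln r(a_s,2c)=0 .
\label{solve}
\end{equation}
Solving order by order gives~(\ref{ck}).
Table~\ref{steps} lists the intermediate series for $n=4$.

\begin{table}[ht]
\centering
\begin{tabular}{l|rrrr}
 & $a_s$ & $a_s^2$ & $a_s^3$ & $a_s^4$\\\hline
$s$ & 3.33333 & 24.7959 & 212.736 & 2375.61\\
$\Theta^2s$ & 0 & 24.3333 & 242.204 & 2329.32\\
$\Theta^4s$ & 0 & 0 & 0 & 2036.90\\
$r$ & 3.33333 & $-15.2309$ & $-185.673$ & 197.48\\
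$\ln r$ & 3.33333 & $-20.7864$ & $-122.558$ & 500.30\\
$\partial_l\ln r$ & $-4$ & $-13.5556$ & 92.461 & \\
$\partial_l^2\ln r$ & 0 & 8.3333 & & \\\hline
$c$ & $-0.83333$ & 3.5299 & 32.051 & $-1.42$
\end{tabular}
\caption{Coefficients for $n=4$ at $l=0$. Blank entries are not needed.}
\label{steps}
\end{table}

To estimate the truncation error, match at $\mu=\kappa Q$.
The series $c(a_s,t)=\ln[\bar m(\kappa Q)/m_\rho(Q)]$, with $t=\ln\kappa^2$,
follows from~(\ref{ck}) and $(\partial_t-\beta\,\partial_{a_s})c=-\gamma$.
Truncate it at order $a_s^N(\kappa Q)$ and run the mass back to $Q$ at five
loops~\cite{RG5}.
Section~\ref{soft} shows that the exchanged gluon's momentum starts at about
$2Q$, so I vary $\kappa$ by a factor of two around~2.
Table~\ref{scale} gives the outcome for $n=4$ and $a_s(Q)=0.08$, which means
$Q\approx3$~GeV.

\begin{table}[ht]
\centering
\begin{tabular}{l|rrrrr|r}
$\kappa$ & 1 & $\sqrt2$ & 2 & $2\sqrt2$ & 4 & spread\\\hline
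$a_s(\kappa Q)$ & 0.08 & 0.070689 & 0.063426 & 0.057583 & 0.052770 &\\
$\ln[\bar m(Q)/\bar m(\kappa Q)]$
 & 0 & 0.07013 & 0.13042 & 0.18337 & 0.23063 &\\\hline
$N=1$ & $-6.67$ & $-3.78$ & $-1.04$ & $1.56$ & $4.03$ & 10.7\\
$N=2$ & $-4.41$ & $-4.13$ & $-3.43$ & $-2.47$ & $-1.37$ & 3.0\\
$N=3$ & $-2.77$ & $-3.18$ & $-3.26$ & $-3.09$ & $-2.72$ & 0.54\\
$N=4$ & $-2.77$ & $-2.90$ & $-3.02$ & $-3.05$ & $-2.98$ & 0.28
\end{tabular}
\caption{The last four rows give $100\ln[\bar m(Q)/m_\rho(Q)]$.}
\label{scale}
\end{table}

The midpoint and half-width of the last row give
\begin{equation}
\bar m(Q)/m_\rho(Q)=0.9713(14).
\label{number}
\end{equation}
A $1\%$ change in $\alpha_s(Q)$ moves this ratio by about $0.03\%$.

For RI/SMOM at momentum $Q$ the series corresponding to $c$ is
$-0.1614\,a_s-0.4226\,a_s^2-3.759\,a_s^3$~\cite{SMOM}.
The same test around its natural scale, $\kappa=\frac12,1,2$, gives
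$-1.96$, $-1.75$, $-1.09$.
That spread is three times as large.
Scale variation is only a guide, however, and judged by their last terms the
two series are comparable.
The next coefficient in~(\ref{main}) needs one new calculation, that of
$\eta_5$, since $\sigma_4$ has recently been obtained~\cite{Mai26}.

In practice one measures a smooth average $\sum_jf(\lambda_j/\lambda_0)$,
which is a stochastic trace of a polynomial in $D^\dagger D$~\cite{Nak18}.
One then defines $Q$ by
$\int f(\lambda/\lambda_0)\rho\,d\lambda=(3Q^4/4\pi^2)\int y^3f(y)\,dy$.
Equation~(\ref{solve}) still holds, with $r(a_s,l)$ replaced by the average of
$r(a_s,l+2\ln y)$ with weight $y^3f(y)\,dy$.

One may object that large eigenvalues suffer from lattice artifacts.
They do, and Ref.~\cite{Nak18} kept $\lambda\lesssim1.2$~GeV with domain-wall
quarks.
The tree-level artifact can be divided out, but I have not computed the terms
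of order $\alpha_sa^2Q^2$.
Reaching the accuracy of~(\ref{number}) will need an improved action and fine
lattices, or step scaling in $Q$.

\subsection{Soft Gluons' Decoupling}
\label{soft}

The second result concerns the density in a background gauge field $A$,
expanded in powers of $A$.

\medskip\noindent{\bf Theorem.}
{\em In the four-dimensional continuum, the $N$-gluon vertex of
$\rho(\lambda)$, with $N\ge1$ and momenta $k_1+\cdots+k_N=0$, vanishes
identically for}
\begin{equation}
\lambda>\tfrac14\big(|k_1|+\cdots+|k_N|\big).
\label{thm}
\end{equation}

\noindent
Static fermion loops in the two-dimensional Fermi gas behave in a similar
way~\cite{2D}.
A related fact is that the high-energy expansion of the density of states of
periodic Schr\"odinger operators terminates in even dimensions~\cite{Par12}.

\medskip\noindent{\em Proof.}
Take $A$ anti-Hermitian, with the coupling absorbed.
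Then $-\Ds^2=-\partial^2+U$, where
\[
U=-2A\cdot\partial-(\partial\cdot A)-A^2-\tfrac12\gamma_\mu\gamma_\nu F_{\mu\nu}.
\]
The trace of $e^{\tau\Ds^2}$ is the Laplace transform of the density in
$E=\lambda^2$.
Its term with $j$ factors of $U$ is, by Duhamel's formula,
\begin{equation}
\frac{(-\tau)^j}{j}\int_{x_i\ge0}\!d^jx\;\delta\Big(1-\sum x_i\Big)
\int\!\frac{d^4p}{(2\pi)^4}\,{\rm tr}\,[U\cdots U]\;
e^{-\tau\sum_ix_i(p+q_i)^2}.
\end{equation}
The $q_i$ are partial sums of the gluon momenta, taken in some order.
After a shift of $p$ the exponent is $-\tau(p^2+\Delta)$, with
\[
\Delta=\sum_ix_iq_i^2-\Big(\sum_ix_iq_i\Big)^2=\min_z\sum_ix_i|q_i-z|^2 .
\]

Each $U$ is at most linear in $p$.
A monomial of degree $2h\le j$ in $p$ therefore integrates to a multiple of
$\tau^{j-2-h}e^{-\tau\Delta}$.
If the power of $\tau$ is nonnegative, this is the Laplace transform of
$\delta(E-\Delta)$ or one of its derivatives.

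A negative power occurs only for $(j,h)=(1,0)$ and $(2,1)$.
In the first case only the term $-A^2$ of $U$ survives, and $\Delta=0$.
In the second both vertices are $-2iA\cdot p$, and
$p_\mu p_\nu\to\delta_{\mu\nu}/2\tau$.
The two contributions add up to
\[
\frac{{\rm tr}\,A_\mu(k)A_\mu(-k)}{16\pi^2}\int_0^1dx\,
\frac{1-e^{-\tau\Delta}}{\tau},
\]
and $(1-e^{-\tau\Delta})/\tau=\int_0^\Delta e^{-\tau E}dE$.
Hence every vertex is supported in $0\le E\le\max_x\Delta$.

The $q_i$ lie on a closed polygon of length $P=\sum|k_i|$.
Choose two points $z_1,z_2$ on it that divide its length in half.
Every point $q$ of the polygon obeys $|q-z_1|+|q-z_2|\le P/2$, and so lies
within $P/4$ of $(z_1+z_2)/2$.
Thus $\Delta\le(P/4)^2$, which proves~(\ref{thm}). \hfill$\Box$

\medskip
The two-gluon vertex shows that the constant $\frac14$ is optimal.
Up to terms independent of $m$, the quadratic part of $\ln\det(\Ds+m)$ is the
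usual vacuum polarization,
\[
\frac1{8\pi^2}\int\!\frac{d^4k}{(2\pi)^4}\,T(k)
\int_0^1dx\,x(1-x)\ln[m^2+x(1-x)k^2],
\]
where $T(k)=A^a_\mu(k)(k^2\delta_{\mu\nu}-k_\mu k_\nu)A^a_\nu(-k)$.
Its imaginary part at $m^2=-\lambda^2+i0$, divided by $\pi$, is the change in
$V\int_0^\lambda\rho$.
The $x$ integral then equals $\frac16$ for $k<2\lambda$.
For $k>2\lambda$ it equals $\frac16-\frac1{12}w(3-w^2)$, with
$w=\sqrt{1-4\lambda^2/k^2}$.
Differentiating,
\begin{equation}
V\lambda\,\delta\rho=\frac{\lambda^4}{2\pi^2}
\int_{k>2\lambda}\!\frac{d^4k}{(2\pi)^4}\,\frac{T(k)}{k^4\,w}.
\end{equation}
For eight colors and three polarizations $\langle T\rangle=24g^2V$.
One-gluon exchange therefore contributes
\begin{equation}
\delta r=4\int_{4\lambda^2}^\infty\frac{dk^2}{k^2}\,
\frac{a_s}{\sqrt{1-4\lambda^2/k^2}} .
\label{kernel}
\end{equation}
The ultraviolet divergence does not depend on $\lambda$ and is removed by mass
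renormalization.

Chains of quark bubbles give the highest power of $n$ at each order.
Their Borel transform is obtained by replacing $a_s$ in~(\ref{kernel}) with
$(e^{5/3}\mu^2/k^2)^u$~\cite{Ben99}.
The integral is an Euler beta function and equals $(4/u)\,e^{-ul}B(u)$, where
\begin{equation}
B(u)=e^{5u/3}\,\frac{\Gamma(1+u)^2}{\Gamma(1+2u)} .
\end{equation}
The subtractions drop out of the $l$ derivative, so
\begin{equation}
\partial_lr\big|_{l=0}=-4\sum_{j\ge0}B^{(j)}(0)\,\beta_0^j\,a_s^{j+1}
\qquad\mbox{(highest powers of $n$)}.
\label{chain}
\end{equation}
The function $B$ is analytic for ${\rm Re}\,u>-1$.
{\em The bubble chain thus has no infrared renormalon at any $u$.}

Equation~(\ref{chain}) also checks Sec.~\ref{light} independently.
For $j=0,\dots,4$ one has
$B^{(j)}(0)=1,\ \frac53,\ -0.5121,\ 2.605,\ -9.396$.
The same five numbers follow by applying $\Theta$ to~(\ref{r}).
The last of them uses the term $-0.00008536\,n^4$ of $\gamma_4$~\cite{RG5} and
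tests the $n^3$ term of $c_4$.

Beyond bubble chains, soft fields can act through a hard gluon.
At order $a_s^0$, the Wilson coefficients of gluonic operators are Taylor
coefficients of the vertices at $k_i=0$.
By the theorem they vanish for operators of every dimension.

For the leading operator the next order vanishes too.
With massless sea quarks, the invariant gluon condensate is
${\cal G}=\langle a_sG^2\rangle\,(1+\beta_1a_s/\beta_0+\cdots)$, where $G$ is
the canonically normalized field strength.
The heavy-quark expansion of $m\langle\bar qq\rangle$ contains
$-\frac1{12}(1+\frac{11}4a_s)\langle a_sG^2\rangle$~\cite{SVZ,Ina83}.
Renormalization-group invariance puts this term in the form
\[
-\frac{\cal G}{12}\Big[1+\Big(\frac{11}4-\frac{\beta_1}{\beta_0}\Big)a_s(m)
+O\big(a_s^2(m)\big)\Big],\qquad a_s(m)=a_s-\beta_0a_s^2L+\cdots .
\]
Only the logarithm has a discontinuity.
Equations~(\ref{disc}) and~(\ref{solve}) then give
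\begin{equation}
\delta c=\frac{\pi^2}{36}\Big(\frac{11}4\beta_0-\beta_1\Big)\,
a_s^2\,\frac{\cal G}{Q^4}\,\big[1+O(a_s)\big].
\label{GG}
\end{equation}
(A link between the gluon condensate and a $1/\lambda$ term in $\rho$ is also
discussed in Ref.~\cite{Hor26}.)

For $n=4$, $Q=3$~GeV and the conventional ${\cal G}=0.012~{\rm GeV}^4$,
the shift is $7\times10^{-7}$.
In comparison, the scalar correlator contains ${\cal G}/8p^2$~\cite{SVZ},
which is ${\cal G}/32\pi^2x^2$ in position space.
Its free value is $3/\pi^4x^6$, and $Z_m$ is fixed by its square root.
The position-space mass therefore shifts by $\pi^2{\cal G}x^4/192$.
Even at $x=0.2$~fm this is a thousand times~(\ref{GG}).

\subsection{Charmed Quark's Mass}

The factor $Q/\lambda_0$ does not refer to a valence mass, so~(\ref{main})
applies to charm as well.
Four-flavor ensembles, however, contain a charmed sea quark whose mass is not
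small.
The third result is that a sea quark of mass $m$, counted in $n$, changes $c$
by
\begin{equation}
\delta c=-a_s^2\int_0^1\frac{d\xi}{\xi\sqrt{1-\xi}}\int_0^1dx\,x(1-x)
\ln\Big[1+\frac{\xi\,m^2}{4x(1-x)Q^2}\Big]+O(a_s^3).
\label{sea}
\end{equation}
For every $m/Q$, the displayed term obeys
\begin{equation}
-\frac{a_s^2m^2}{2Q^2}\le\delta c\le0 .
\label{bound}
\end{equation}

At this order the sea mass enters only through one bubble on the gluon
in~(\ref{kernel}).
Relative to a massless flavor, the bubble adds
\[
a_s^2\int_0^1dx\,x(1-x)\ln\Big[1+\frac{m^2}{x(1-x)k^2}\Big]
\]
to $a_s$.
The $k$ integral now converges.
Put $\xi=4\lambda^2/k^2$ and use~(\ref{solve}), which to this order says
$\delta c=-\delta r/4$ with $\lambda=Q$.
This gives~(\ref{sea}).
The inequality $0\le\ln(1+y)\le y$ gives~(\ref{bound}), whose lower limit is
approached as $m/Q\to0$.

This limit provides another check.
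It corresponds to $\delta r=2a_s^2m^2/\lambda^2$, and setting $m^2=-\lambda^2$
gives $-2a_s^2$ per flavor.
That is the difference between a massive and a massless flavor in the
three-loop result of Ref.~\cite{Kne20}.
It also explains why the three-flavor series in Ref.~\cite{Nak18} has
$-21.08\,a_s^2$ where~(\ref{r}) has $-15.08\,a_s^2$.
The former continues the sea masses along with the valence mass.
The latter describes eigenvalues measured on a fixed ensemble.

For $\bar m_c\approx1$~GeV and $Q=3$~GeV, the correction~(\ref{sea}) is below
$0.04\%$ and can be applied explicitly.
For the strange sea it is a hundred times smaller.
At the accuracy of~(\ref{number}), $Z_m$ can therefore be measured on the same
ensembles as the hadron masses, without separate simulations of four light
flavors.

\begin{thebibliography}{99}
\bibitem{Kro98} A.~S.~Kronfeld, hep-ph/9808279.
\bibitem{Baz18} A.~Bazavov {\em et al.}, Phys.\ Rev.\ D {\bf 98} (2018) 054517.
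\bibitem{HPQCD} A.~T.~Lytle {\em et al.}, Phys.\ Rev.\ D {\bf 98} (2018) 014513;
D.~Hatton {\em et al.}, Phys.\ Rev.\ D {\bf 102} (2020) 054511.
\bibitem{ETM26} C.~Alexandrou {\em et al.}, arXiv:2612.28805.
\bibitem{SMOM} A.~Bednyakov and A.~Pikelner, Phys.\ Rev.\ D {\bf 101} (2020)
091501; B.~A.~Kniehl and O.~L.~Veretin, Phys.\ Lett.\ B {\bf 804} (2020) 135398,
and arXiv:2607.13750.
\bibitem{Gra22} J.~A.~Gracey, arXiv:2210.12420.
\bibitem{Xsp} K.~G.~Chetyrkin and A.~Maier, Nucl.\ Phys.\ B {\bf 844} (2011) 266;
M.~Tomii {\em et al.}, Phys.\ Rev.\ D {\bf 94} (2016) 054504.
\bibitem{Cha14} B.~Chakraborty {\em et al.}, Phys.\ Rev.\ D {\bf 91} (2015) 054508.
\bibitem{Har26} R.~Harlander and A.~Shindler, arXiv:2609.07940.
\bibitem{SF} S.~Capitani, M.~L\"uscher, R.~Sommer and H.~Wittig,
Nucl.\ Phys.\ B {\bf 544} (1999) 669;
I.~Campos {\em et al.}, Eur.\ Phys.\ J.\ C {\bf 78} (2018) 387.
\bibitem{Giu09} L.~Giusti and M.~L\"uscher, JHEP {\bf 03} (2009) 013.
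\bibitem{slope} A.~Patella, Phys.\ Rev.\ D {\bf 86} (2012) 025006;
K.~Cichy, arXiv:1311.3572.
\bibitem{Nak18} K.~Nakayama, H.~Fukaya and S.~Hashimoto, arXiv:1804.06695.
\bibitem{Kne20} J.-L.~Kneur and A.~Neveu, Phys.\ Rev.\ D {\bf 101} (2020) 074009.
\bibitem{RG5} P.~A.~Baikov, K.~G.~Chetyrkin and J.~H.~K\"uhn,
JHEP {\bf 10} (2014) 076; Phys.\ Rev.\ Lett.\ {\bf 118} (2017) 082002;
and references therein.
\bibitem{Bai18} P.~A.~Baikov and K.~G.~Chetyrkin, PoS RADCOR2017 (2018) 025.
\bibitem{Mai26} A.~Maier, P.~Marquard and Y.~Schr\"oder, arXiv:2605.10635.
\bibitem{2D} F.~Stern, Phys.\ Rev.\ Lett.\ {\bf 18} (1967) 546;
A.~Neumayr and W.~Metzner, cond-mat/9805207, building on work of J.~Feldman,
H.~Kn\"orrer, R.~Sinclair and E.~Trubowitz.
\bibitem{Par12} L.~Parnovski and R.~Shterenberg, Ann.\ Math.\ {\bf 176} (2012) 1039.
\bibitem{Ben99} M.~Beneke, Phys.\ Rep.\ {\bf 317} (1999) 1.
\bibitem{SVZ} M.~A.~Shifman, A.~I.~Vainshtein and V.~I.~Zakharov,
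Nucl.\ Phys.\ B {\bf 147} (1979) 385.
\bibitem{Ina83} T.~Inami, T.~Kubota and Y.~Okada, Z.\ Phys.\ C {\bf 18} (1983) 69.
\bibitem{Hor26} I.~Horv\'ath, arXiv:2605.14554.
\end{thebibliography}

\end{document}
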